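\documentclass[12pt,letterpaper]{iopart}
\usepackage{iopams}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\A{\mathbb{A}}
\def\GL{\mathrm{GL}}
\def\RE{\mathrm{Re}\,}
\def\vol{\mathrm{vol}}
\def\x{\mathbf{x}}
\def\cala{{\cal A}}
\def\calr{{\cal R}}
\def\calm{{\cal M}}
\def\calk{{\cal K}}
\def\calg{{\cal G}}
\def\calt{{\cal T}}
\def\ep{\epsilon}
\def\pf{\noindent{\bf Proof.}~}
\def\eop{\hfill$\Box$\medskip}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{dfn}{Definition}
\begin{document}
\title{Escape from a flat torus and the Grand Riemann hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the geodesic flow on a flat torus of dimension $n+1$ with small holes
at rational points. An exact formula is found for the $t^{-n}$ asymptotics of
a combination of survival probabilities. We prove that a small hole estimate
for this quantity holds in all dimensions if and only if the Riemann
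hypothesis holds for every cuspidal automorphic $L$ function over $\Q$. The
three-dimensional torus already detects the zeros of the $L$ functions of all
elliptic curves over $\Q$. This answers, for $L$ functions automorphic over
$\Q$, a question of Bunimovich and Dettmann.
\end{abstract}

\maketitle

\section{Introduction}

Orbits leaking through a hole carry information about the closed system, and
more can be learned by comparing different sets of holes. Bunimovich and
Dettmann \cite{BD1,BD2} discovered that this information can be arithmetic. In
a circular billiard with holes of size $\Delta$ the survival probability decays
like a constant over $t$. They showed that the constant for one hole differs
from twice the constant for two opposite holes by $O(\Delta^{1/2-\ep})$ exactly
when the Riemann hypothesis (RH) is true. At the end of \cite{BD2} they asked
whether RH for more general $L$ functions, such as those of number fields and
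elliptic curves, can also be expressed through escape. As candidates they
proposed geodesic and contact flows.

Later work on open integrable systems has treated the spherical billiard
\cite{DR} and limit laws for hitting times \cite{DMS}; see \cite{De} for a
survey. For closed systems, Zagier \cite{Za} and Sarnak \cite{Sa} related RH to
the speed of equidistribution of closed horocycles, and this was extended to
Dedekind zeta functions in \cite{EA}. The $L$ functions in these criteria have
degree one over their base field. A proof of RH for $\zeta$ and for Dirichlet
$L$ functions has recently been announced (see \cite{Li} and the account in
\cite{So}; we do not use it). For a general $L$ function of degree two or more,
not even a zero-free half-plane inside the critical strip is known \cite{So}.
The Grand Riemann hypothesis \cite{IS} asserts RH for the $L$ functions of all
unitary cuspidal automorphic representations of $\GL_n$ over $\Q$, for all $n$.

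In this paper we show that the Grand Riemann hypothesis is equivalent to an
escape asymptotics for the geodesic flow on the standard torus
$\R^{n+1}/\Z^{n+1}$. The holes are flat, have size $\Delta$, and contain windows
through which the particle passes freely. An annulus is an example. We compare
finitely many periodic arrangements of the same number of holes, take the
coefficient of $t^{-n}$ as $t\to\infty$, and average it smoothly over linear
distortions of the holes. No automorphic form enters the definition of the
resulting quantity $D(\Delta)$. Its trivial bound is $O(\Delta^{-n^2})$.
Theorem~\ref{thm3} states that
\begin{equation}\label{eq:main}
D(\Delta)=O(\Delta^{n-n^2/2-\ep})
\end{equation}
holds in all dimensions if and only if the Grand Riemann hypothesis is true.
More precisely, RH in degrees at most $n$ implies \eref{eq:main}, and
\eref{eq:main} implies RH in degree $n$. The exponent cannot be improved, and
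neither implication needs the Ramanujan conjecture. For $n=1$ it is the exponent
$1/2$ of \cite{BD2}. Theorem~\ref{thm4} gives a separate criterion for an
individual $L$ function, for instance that of a given elliptic curve.

The reason that higher degrees appear is geometric. A closed geodesic in a circle
billiard or a two-torus is described transversally by one number. In dimension
$n+1$ it is described by a lattice in $\R^n$, and the survival probability
depends on the shape of this lattice. Such shapes are known to be equidistributed
\cite{Sch,Ma}, with a power saving \cite{HK}. We need a much finer error term,
which is governed by the spectrum of the space of lattices.

Several ideas are borrowed. Taking $t\to\infty$ first and then a Mellin
transform in $\Delta$ follows \cite{BD2}. That automorphic $L$ functions occur
in denominators of Eisenstein series is due to Langlands \cite{La1}, and we use
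this through the matrix theta series of Godement and Jacquet \cite{GJ}. The
removal of part of the spectrum by a Hecke operator is modelled on Lindenstrauss
and Venkatesh \cite{LV}.

\section{Definitions and notations}

Fix $n\ge1$ and put $d=n+1$, $G=\GL_n(\R)$. Vectors are rows, and $\R^n$ is
identified with the horizontal hyperplane $\R^n\times\{0\}\subset\R^d$. Its
standard basis is $e_1,\dots,e_n$, and $e_0=0$. A lattice $\Lambda$ has covolume
$|\Lambda|$, dual $\Lambda^*$ and successive minima
$\lambda_1\le\dots\le\lambda_n$. Integrals over $G$ use Haar measure. We write
$e(x)=\exp(2\pi ix)$, and $c$ denotes nonzero constants which may change from
line to line.

Let $L$ be a lattice with $\Z^d\subset L\subset\Q^d$. A particle starts at a
uniformly distributed point of $\R^d/L$ and moves with unit speed in the
direction $(y,1)$. The slope $y$ is independent of the starting point and has a
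density $\rho\in C_c^\infty(\R^n)$. This distribution is invariant under the
geodesic flow. We put $\tilde\rho(y)=\rho(y)(1+|y|^2)^{n/2}$.

\begin{dfn}\rm
A {\it pattern} of level $N$ is a finite family $(r_i,U_i,A_i)$, $0\le i\le k$,
where $r_i\in N^{-1}\Z^d$, the set $U_i\subset\R^n$ is open and bounded, and
$A_i\subset U_i$ is compact and nonempty. For $g\in G$ the {\it holes} are the
sets $r_i+(U_i\setminus A_i)g$ and the {\it windows} are the sets $r_i+A_ig$,
all taken modulo $L$.
\end{dfn}

The particle escapes when it meets a hole. Let $P(t;L,g)$ be the probability that
by time $t$ it has crossed every window and has not escaped. This is a comparison
of ordinary survival probabilities. If $P_J$ is the survival probability when the
windows with $i\in J$ are also made absorbing, then
\begin{equation}\label{eq:ie}
P=\sum_{J\subset\{0,\dots,k\}}(-1)^{|J|}P_J .
\end{equation}
The simplest case compares an annulus with a disk. Replacing $\Z^d$ by $L$
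amounts to repeating the holes on $\R^d/\Z^d$ along the finite group $L/\Z^d$.

Let $\mu$ be the M\"obius function of finite abelian groups. It is multiplicative
over primary components, equals $(-1)^j\ell^{j(j-1)/2}$ on $(\Z/\ell)^j$ for a
prime $\ell$, and vanishes on other $\ell$-groups. Operators which sum over
superlattices, with weights depending only on the quotient group, commute with
each other, and the weight $\mu$ inverts the weight $1$ \cite{Mac}. Fix a prime
$p$ not dividing $N$. For a function $E$ of a lattice of rank $d$ put
\begin{equation}\label{eq:H}
H_d(X)E(L)=\sum_{L\subset L'\subset p^{-1}L}\mu(L'/L)X^{\dim L'/L}E(L').
\end{equation}
Write formally $H_d(X)=\prod_{i=1}^d(1-Z_iX)$, so that symmetric polynomials in
the $Z_i$ are well defined operators. Our comparison is
\begin{equation}\label{eq:R}
\calr_d=\prod_{i\ne j}(Z_i-pZ_j).
\end{equation}
Thus $\calr_dE(\Z^d)$ is a finite integer combination of values $E(L)$, where all
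the $L$ have the same index $p^{d(d-1)}$ over $\Z^d$. For example, $\calr_2$
compares a $p\times p$ square grid of holes with the mean over the $p(p+1)$ cyclic
arrangements of $p^2$ holes.

Finally, for $\psi\in C_c^\infty(G)$ and $\Delta>0$ let
\begin{equation}\label{eq:D}
D(\Delta)=\int_G\psi(h)\lim_{t\to\infty}t^n(\calr_dP)(t;\Z^d,\Delta h)\,dh .
\end{equation}
Throughout, $Q=\Delta^{-n}$.

\begin{dfn}\rm
The estimate $E_n(\sigma)$ holds if, for every pattern, every $p$, $\rho$, $\psi$
as above and every $\ep>0$,
\begin{equation}\label{eq:En}
QD(\Delta)=O(Q^{(n-1)/2+\sigma+\ep})\qquad(\Delta\to0).
\end{equation}
The implied constant may depend on all these data.
\end{dfn}

In particular $E_n(1/2)$ is \eref{eq:main}.

\section{Orbits that survive for a long time}

In this section $g=I$. Choose $\delta>0$ so that $U_0$ contains the
$\delta$-neighborhood of $A_0$. By Dirichlet's theorem there is $q_0$ such that
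for each $y\in\R^n$ we have
\begin{equation}\label{eq:dir}
|qy-a|<\delta\quad\mbox{for some }1\le q\le q_0,\ a\in\Z^n .
\end{equation}

\begin{lem}\label{lem1}
There is $C$ such that, for large $t$, the slope of every orbit counted in
$P(t;L,I)$ lies within $C/t$ of a point of $\Q^n$ with denominator at most $q_0$.
\end{lem}

\pf The orbit crosses the window $r_0+A_0$ at some point $r_0+v$. Take $q,a$ from
\eref{eq:dir} and put $\eta=qy-a$. When its height changes by $\pm q$, the particle
is at $r_0+v\pm\eta$ modulo $L$. Now $v\pm\eta\in U_0$, so the particle escapes
unless $v\pm\eta\in A_0$. This can be repeated at least a constant times $t$ in
one of the two directions of time. Since $A_0$ is bounded, $|\eta|=O(1/t)$.\eop

So a window removes the slowly decaying contribution of orbits which fill
subtori of dimension two or more. Only neighborhoods of closed geodesics remain.
Their size is measured by the following function. For a lattice
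$\Lambda\subset\R^n$ and points $z=(z_0,\dots,z_k)$ of $\R^n$ let
\begin{equation}\label{eq:F}
F(\Lambda;z)=\frac1{|\Lambda|}\vol\{(x,\xi)\in(\R^n/\Lambda)\times\R^n:\
[x,x+\xi]\mbox{ is good}\}.
\end{equation}
Here a segment is {\it good} if, for each $i$, it avoids
$z_i+\Lambda+(U_i\setminus A_i)$ and meets $z_i+\Lambda+A_i$.

\begin{lem}\label{lem2}
A good segment lies inside every set $z_i+\lambda+A_i$, $\lambda\in\Lambda$, that
it meets. The function $F$ is bounded, and it vanishes if
$\lambda_1(\Lambda)<\delta$. In particular it vanishes if $|\Lambda|$ is small.
\end{lem}

\pf The intersection of the segment with $z_i+\lambda+A_i$ equals its intersection
with $z_i+\lambda+U_i$, so it is both closed and open in the segment. Hence
$\xi\in A_0-A_0$, which bounds $F$. Suppose $0\ne\lambda\in\Lambda$ and
$|\lambda|<\delta$. If $v\in A_0$ and $z_0+v$ lies on a good segment, then
$v+j\lambda\in A_0$ for all $j\ge0$ by induction. This is impossible.\eop

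\section{Probability of survival till time $t$}

Let $\Pi_y$ be the $d\times n$ matrix of the projection $(x',x_d)\mapsto x'-x_dy$
along the direction $(y,1)$. For rational $y$ the set $L\Pi_y$ is a lattice in
$\R^n$. Write $r\Pi_y=(r_0\Pi_y,\dots,r_k\Pi_y)$.

\begin{thm}\label{thm1}
For every pattern, every $L$ and every $g\in G$,
\begin{equation}\label{eq:Pinf}
\fl P_\infty(L,g):=\lim_{t\to\infty}t^nP(t;L,g)
=|\det g|\sum_{y\in\Q^n}\tilde\rho(y)F(L\Pi_yg^{-1};r\Pi_yg^{-1}),
\end{equation}
and the sum has finitely many nonzero terms.
\end{thm}

\pf Replacing $U_i,A_i$ by $U_ig,A_ig$ and changing variables in \eref{eq:F}, we
may assume $g=I$. If the denominator of $y$ exceeds $q_0$, the vector $qy-a$ in
\eref{eq:dir} is a nonzero element of $L\Pi_y$. The corresponding term vanishes by
Lemma~\ref{lem2}.

By Lemma~\ref{lem1} it remains to consider finitely many rational $y_0$ and slopes
\[y=y_0+\xi/\tau,\qquad \tau=t(1+|y_0|^2)^{-1/2},\]
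with $\xi$ in a fixed ball, which we take to contain $A_0-A_0$. We have
$t^n\rho(y)\,dy=(\tilde\rho(y_0)+o(1))\,d\xi$. Fix the starting point $x$ and
$\xi\ne0$, and put $\Pi=\Pi_{y_0}$. The orbit is $x+u(y,1)$, where
$0\le u\le\tau(1+o(1))$, and its projection is $x\Pi+(u/\tau)\xi$.

Let $U\subset\R^n$ be open and bounded. The orbit meets $r_i+l+U$, $l\in L$, if and
only if its projection lies in $(r_i+l)\Pi+U$ at the moment when it has the height
of $r_i+l$. For a fixed value of $l\Pi$, these moments $u$ form an arithmetic
progression whose step does not depend on $t$. So for all large $t$ the orbit meets
$r_i+L+U$ if and only if the segment $[x\Pi,x\Pi+\xi]$ meets $r_i\Pi+L\Pi+U$. The
only possible exception on each ray of vectors $\xi$ is the one at which the
segment is about to enter this open set. The exceptions have measure zero.

All the absorbing sets in \eref{eq:ie} are finite unions of such sets, with $U=U_i$
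or $U=U_i\setminus A_i$. Hence the indicator of the event defining $P$ converges
almost everywhere to the indicator that the segment is good. The point $x\Pi$ is
uniformly distributed modulo $L\Pi$, and dominated convergence gives
\eref{eq:Pinf}.\eop

For $g=\Delta h$, Lemma~\ref{lem2} restricts \eref{eq:Pinf} to denominators $O(Q)$.
There are $O(Q^{n+1})$ terms of size $O(Q^{-1})$, which is the trivial bound
mentioned in the Introduction.

\section{The limit of small holes}

We first move the comparison from lattices in $\R^d$ to lattices in $\R^n$. The
operators $H_n(X)$ and $\calr_n$ act on the argument $\Lambda$ of $F(\Lambda;z)$,
with the points $z$ held fixed. Put
\[\cala=H_n(p^2)H_n(1)\calr_n .\]

\begin{lem}\label{lem3}
Let $y\in\Q^n$ and $E(L)=f(L\Pi_y)$. Then $\calr_dE(L)=c(\cala f)(L\Pi_y)$, where
$c=(-1)^np^{n^2}$.
\end{lem}

\pf Let $\Lambda=L\Pi_y$. The map $p^{-1}L/L\to p^{-1}\Lambda/\Lambda$ is onto and
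has a one-dimensional kernel. A subspace of dimension $j$ is the image of $p^j$
subspaces of dimension $j$ and of one of dimension $j+1$. Their total weight in
\eref{eq:H} is $(-1)^jp^{j(j-1)/2}(pX)^j(1-X)$. So $H_d(X)$ acts as $(1-X)H_n(pX)$.
That is, the variables in rank $d$ become $1,pZ_1,\dots,pZ_n$. Substitute these in
\eref{eq:R}.\eop

It follows from Theorem~\ref{thm1} that
\begin{equation}\label{eq:Dsum}
\fl QD(\Delta)=c\sum_{y\in\Q^n}\tilde\rho(y)\int_G\psi(h)|\det h|\,
(\cala F)(Q^{1/n}\Z^d\Pi_yh^{-1};Q^{1/n}r\Pi_yh^{-1})\,dh .
\end{equation}

Let $X_N$ be the space of pairs $\x=(\Lambda,\beta)$, where $\Lambda$ is a lattice
in $\R^n$ and $\beta=(\beta_1,\dots,\beta_n)$ is a basis of $\Lambda/N\Lambda$ over
$\Z/N$. It is a finite union of $G$-orbits and carries the measure $d\x$ induced by
Haar measure. If $\Lambda'$ is a sublattice or superlattice of index prime to $N$,
then $\Lambda'/N\Lambda'=\Lambda/N\Lambda$ canonically, and we give $\Lambda'$ the
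same $\beta$. So our operators act on functions on $X_N$, and so does
\[\calm f(\Lambda)=\sum_{\Lambda'\supset\Lambda,\ ([\Lambda':\Lambda],N)=1}
\mu(\Lambda'/\Lambda)f(\Lambda').\]

The map $(y,h)\mapsto Y=\Pi_yh^{-1}$ is a diffeomorphism onto the set of real
$d\times n$ matrices whose upper $n\times n$ block is invertible. Put
$\Phi(Y)=\tilde\rho(y)\psi(h)|\det h|$ on this set and $\Phi=0$ elsewhere. Then
$\Phi$ is smooth, with compact support consisting of matrices of rank $n$.

Let $m$ run over the $d\times n$ matrices over $\Z/N$ whose rows generate
$(\Z/N)^n$. We write $Y\in\Lambda^d$ if the rows of $Y$ are in $\Lambda$. Define
\begin{eqnarray*}
F_m(\x)=F(\Lambda;rY)\quad\mbox{for any }Y\in\Lambda^d,\
Y\equiv m\beta\ (\mbox{mod }N\Lambda),\\
\Theta^0_m(\x)=\sum_{Y\in\Lambda^d,\ Y\equiv m\beta}\Phi(Y),\\
\Theta_m(\x)=\sum_{p\Lambda\subset\Lambda'\subset\Lambda}
\mu(\Lambda/\Lambda')[\Lambda:\Lambda']^2\,\Theta^0_m(\Lambda',\beta).
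\end{eqnarray*}
The first of these is well defined because $Nr_i\in\Z^d$.

\begin{lem}\label{lem4}
We have
\begin{equation}\label{eq:Dint}
QD(\Delta)=c\sum_m\int_{X_N}(\calm H_n(1)\calr_nF_m)(Q^{1/n}\x)\,\Theta_m(\x)\,d\x .
\end{equation}
\end{lem}

\pf For fixed rational $y$, the map $h\mapsto\Lambda=\Z^d\Pi_yh^{-1}$ is a covering
of the space of lattices and is locally measure preserving. As $y$ and $h$ vary, we
obtain each pair $(\Lambda,Y)$ with $\Z^dY=\Lambda$ and invertible upper block
exactly once. So \eref{eq:Dsum} equals
\[c\int\sum_{Y:\ \Z^dY=\Lambda}\Phi(Y)(\cala F)(Q^{1/n}\Lambda;Q^{1/n}rY)\,d\Lambda .\]
For $Y\in\Lambda^d$ of rank $n$, the condition $\Z^dY=\Lambda$ requires that the rows
of $Y$ generate $\Lambda/N\Lambda$. Given this, its indicator is
$\sum\mu(\Lambda/\Lambda')$ over $\Z^dY\subset\Lambda'\subset\Lambda$, and all these
indices are prime to $N$.

Since $G$ is unimodular, an integral over $\Lambda$ of a sum over sublattices
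$\Lambda'$ equals the integral over $\Lambda'$ of the sum over superlattices
$\Lambda$. After this exchange we choose $\beta$ and sort $Y$ by its class $m\beta$.
The result is
\[c\sum_m\int_{X_N}(\calm\cala F_m)(Q^{1/n}\x)\,\Theta_m^0(\x)\,d\x .\]
A second exchange moves the factor $H_n(p^2)$ of $\cala$ onto $\Theta^0_m$, which
gives $\Theta_m$. Everything converges absolutely. Indeed $\Phi$ bounds $\lambda_n$
from above and Lemma~\ref{lem2} bounds the covolume from below, so only a compact
set of lattices and finite sums occur.\eop

\begin{lem}\label{lem5}
The function $\Theta_m$ vanishes unless $\lambda_n(\Lambda)=O(1)$. For every $B$,
it is $O(\lambda_1(\Lambda)^B)$, and so are its derivatives under the action of $G$.
\end{lem}

\pf The first claim holds because $\Phi$ is compactly supported on matrices of rank
$n$. For the second, choose $Y_0\in(p\Lambda)^d$ in the class $m\beta$. Poisson
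summation over $Y_0+(N\Lambda')^d$ gives
\[\fl\Theta_m(\x)=(N^n|\Lambda|)^{-d}\sum_{Y^*\in((Np)^{-1}\Lambda^*)^d}
e(\langle Y^*,Y_0\rangle)\widehat\Phi(Y^*)\sum_{W\supset W_0}\mu(W)|W|^{1-n}.\]
Here $W=\Lambda'^*/\Lambda^*$ runs over subspaces of $p^{-1}\Lambda^*/\Lambda^*$, and
$W_0$ is spanned by the rows of $NY^*$. If $a=\dim W_0<n$, then by the $q$-binomial
theorem the inner sum is a multiple of
\[\prod_{i=0}^{n-a-1}(1-p^{a+1-n+i})=0 .\]
So only matrices $Y^*$ of rank $n$ remain. They satisfy
$Np|Y^*|\ge\lambda_n(\Lambda^*)\ge1/\lambda_1(\Lambda)$.

On the support of $\Theta_m$ we have
$\lambda_1(\Lambda^*)\ge1/\lambda_n(\Lambda)\gg1$, so a ball of radius $M\ge1$
contains $O(M^{nd})$ of the $Y^*$. Also $|\Lambda|\gg\lambda_1(\Lambda)^n$. The bound
now follows from the rapid decay of $\widehat\Phi$. A derivative of $\Theta_m$ has
the same form, with another function $\Phi$.\eop

\section{Automorphic $L$ functions and the rate of escape}

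We recall the results on automorphic forms that will be used. Let $K_N$ be the
principal congruence subgroup of level $N$ in $\GL_n(\widehat\Z)$. Then
$X_N=\GL_n(\Q)\backslash\GL_n(\A)/K_N$. Let $X_N^1$ be the part with $|\Lambda|=1$.
Functions on $X_N^1$ are extended to $X_N$ so as to be invariant under scaling, and
we put
\[f_s(\x)=|\Lambda|^sf(\x),\qquad z=s-\frac{n-1}2 .\]
We write $L(z,\pi)$ for the standard $L$ function, normalized to have critical line
$\RE z=1/2$, and $L^N(z,\pi)$ for its Euler product over primes not dividing $N$.
Cuspidal representations are always unitary.

\medskip\noindent
(A) {\it Spectral decomposition} \cite{La2,MW}. The space $L^2(X_N^1)$ is a direct
integral of spaces $\pi^{K_N}$. To each $\pi$ there belong cuspidal representations
$\pi_i$ of $\GL_{n_i}$ with vectors fixed by the principal congruence subgroup of
level $N$, and integers $k_i\ge1$ with $\sum n_ik_i=n$. The representation $\pi$ is a
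subquotient of the one induced from all the $\pi_i|\det|^{(k_i+1)/2-j}$,
$1\le j\le k_i$. Its Satake parameters and its infinitesimal character $\nu(\pi)$
are the unions of those of these factors.

\medskip\noindent
(B) {\it Hecke operators} \cite{GJ,Mac}. Let $f\in\pi^{K_N}$, and let $a_1,\dots,a_n$
be the Satake parameters at $p$. Then $H_n(X)f_s=\prod_i(1-a_ip^{-z}X)f_s$. For large
$\RE s$, the sum of $f_s$ over all superlattices of index prime to $N$ is
$L^N(z,\pi)f_s$.

\medskip\noindent
(C) {\it Cuspidal $L$ functions} \cite{GJ,JS1,JS2,RS}. Let $\pi$ be cuspidal on
$\GL_n$. Then $L(z,\pi)$ has the usual functional equation. It is entire, except for
a simple pole when it is $\zeta(z+i\tau)$. Its Euler product converges absolutely for
$\RE z>1$, and it does not vanish on $\RE z=1$. Every local factor is holomorphic
for $\RE z\ge1/2$, and at an unramified prime $p^{-1/2}<|a_i|<p^{1/2}$. If
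$\pi^{K_N}\ne0$, the conductor divides $N^n$. The shifts in the gamma factor are
$O(1+|\nu(\pi)|)$. Cusp forms and their derivatives decay rapidly in the cusps.

\begin{lem}\label{lem6}
Let $\pi$ be cuspidal on $\GL_n$ with $\pi^{K_N}\ne0$. Suppose that $\sigma\ge1/2$
and $L(z,\pi)\ne0$ for $\RE z>\sigma$. Then for $\RE z\ge\sigma+\ep$,
\[|L^N(z,\pi)|^{-1}\ll(2+|\nu(\pi)|+|z|)^B,\]
where $B$ and the implied constant depend only on $n$, $N$ and $\ep$.
\end{lem}

\pf By (C), $L^N$ has no zeros in $\RE z>\sigma$, and $\log L^N=O(1)$ for
$\RE z\ge2$. The functional equation and the Phragm\'en--Lindel\"of principle bound
$L^N$ in $\RE z\ge1/2$ by a fixed power of $2+|\nu(\pi)|+|z|$. Apply the
Borel--Carath\'eodory inequality to $\log L^N$ in disks with centers on $\RE z=3$ and
radius $3-\sigma-\ep/2$. For $\zeta(z+i\tau)$, first multiply by
$(z+i\tau-1)/(z+i\tau+1)$, which has modulus at most one.\eop

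\begin{thm}\label{thm2}
Let $1/2\le\sigma\le1$. If no cuspidal $L$ function of degree at most $n$ vanishes in
$\RE z>\sigma$, then $E_n(\sigma)$ holds. In particular $E_n(1)$ holds
unconditionally.
\end{thm}

\pf For $\x\in X_N^1$ put
\[\fl F_m(\x,s)=\int_0^\infty F_m(v^{1/n}\x)v^{-s}\frac{dv}v,\qquad
\Theta_m(\x,s)=\int_0^\infty\Theta_m(v^{1/n}\x)v^{s}\frac{dv}v .\]
By Lemma~\ref{lem2}, the first function is holomorphic for $\RE s>0$ and is bounded
uniformly in $\x$ on vertical strips there. By Lemma~\ref{lem5}, the second is entire.
On vertical strips it is $O((1+|s|)^{-B})$ for every $B$, uniformly in $\x$, and so
are its derivatives in $\x$.

The function $QD$ is continuous in $Q$ and vanishes for small $Q$. For large $\RE s$,
Lemma~\ref{lem4} gives
\begin{equation}\label{eq:mel}
\fl\int_0^\infty QD(Q^{-1/n})Q^{-s}\frac{dQ}Q
=c\sum_m\int_{X_N^1}(\calt(s)F_m(\cdot,s))(\x)\,\Theta_m(\x,s)\,d\x .
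\end{equation}
Here $\calt(s)$ is the bounded operator on $L^2(X_N^1)$ defined by
$(\calt(s)f)_s=\calm H_n(1)\calr_nf_s$. By (B) it acts on $\pi^{K_N}$ as
multiplication by
\begin{equation}\label{eq:mult}
\frac1{L^N(z,\pi)}\prod_i(1-a_ip^{-z})\prod_{i\ne j}\big((a_i-pa_j)p^{-z}\big).
\end{equation}

If some $k_i\ge2$ in (A), two Satake parameters have ratio $p$, and \eref{eq:mult}
vanishes identically. Otherwise $L^N(z,\pi)=\prod_iL^N(z,\pi_i)$. By hypothesis,
\eref{eq:mult} then continues holomorphically to $\RE z>\sigma$. By Lemma~\ref{lem6}
it is $O((2+|\nu(\pi)|+|z|)^B)$ on every closed vertical strip in this half-plane,
uniformly in $\pi$.

Let $C_1,\dots,C_n$ be the central elements of the enveloping algebra which act by
the elementary symmetric functions of $\nu(\pi)$. The operator
$\Omega=1+\sum C_j^*C_j$ acts on $\pi$ by a scalar $\gg1+|\nu(\pi)|$. So for a large
integer $B$, the operator $\calt(s)\Omega^{-B}$ continues to a holomorphic family of
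bounded operators in $\RE z>\sigma$, with norm $O((1+|s|)^B)$ on closed vertical
strips. The $m$th integral in \eref{eq:mel} is the scalar product
\[\big\langle\calt(s)\Omega^{-B}F_m(\cdot,s),\
\Omega^B\overline{\Theta_m(\cdot,s)}\big\rangle .\]
It is therefore holomorphic for $\RE z>\sigma$ and decays rapidly on vertical strips.
Mellin inversion along $\RE s=(n-1)/2+\sigma+\ep$ gives \eref{eq:En}.\eop

\section{Rectangular windows and the Grand Riemann hypothesis}

For the converse we must show that escape detects every cusp form and that no zero is
cancelled. A small family of patterns is enough.

Put $\delta_0=1/(100nN)$. For a $d\times n$ matrix $\alpha=(\alpha_{il})$,
$0\le i\le n$, $1\le l\le n$, with entries in $(-\delta_0,0)$, define the boxes
\[R_0=\prod_l[\alpha_{0l},0],\qquad R_i=\prod_l[\alpha_{il},\delta_0]\quad(i\ge1).\]
Let $u$ be an integer $n\times n$ matrix which is invertible modulo $N$. The
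{\it box pattern} $(\alpha,u)$ is given, for $0\le i\le n$, by
\[r_i=e_iu/N,\qquad U_i=-e_i/N+(-2/3,2/3)^n,\qquad A_i=-e_i/N+R_i .\]
A basis of a lattice is viewed as a matrix $b\in G$ with rows $e_ib$. Put
\[V_\alpha(b)=\frac1{|\det b|}
\bigg(\vol\bigcap_{i=0}^n\Big(R_i+\frac{e_i(b-I)}N\Big)\bigg)^2 .\]
This is continuous in $(\alpha,b)$. It vanishes unless all entries of $b-I$ are at
most $1/(50n)$ in absolute value.

\begin{lem}\label{lem7}
Consider a box pattern, and let $z_0=0$ and $z_1,\dots,z_n\in N^{-1}\Lambda$. Then
$F(\Lambda;z)=\sum_bV_\alpha(b)$, where $b$ runs over the bases of $\Lambda$ with
$e_ib\equiv Nz_i$ modulo $N\Lambda$ for all $i$.
\end{lem}

\pf By Lemma~\ref{lem2}, a good segment can be translated by $\Lambda$ into $R_0$, and
it then lies in $w_i-e_i/N+R_i$ for some $w_i\in z_i+\Lambda$. Let $b$ have rows
$Nw_i$, $1\le i\le n$. Then $\Z^nb\subset\Lambda$ and $|v(b-I)|_\infty\le|v|_\infty/50$
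for all $v$.

If $\Lambda\ne\Z^nb$, then $\Lambda$ contains a vector $\lambda=vb\ne0$ with
$|v|_\infty\le1/2$. So $R_0+\lambda\subset U_0$, and we reach a contradiction as in
Lemma~\ref{lem2}. Thus $b$ is a basis with the stated congruences. Nonzero vectors of
$\Lambda$ have sup norm at least $49/50$. Hence $b$ is unique, and a segment in the
intersection defining $V_\alpha(b)$ meets no other translate of any $U_i$. Every such
segment is therefore good. The intersection is convex, so the measure of these
segments is the square of its volume.\eop

The next lemma says that varying the corners of the windows produces arbitrary smooth
functions of $b$. Let $\partial=\prod_{i,l}\partial/\partial\alpha_{il}$, and let
$b(\alpha)$ be the $n\times n$ matrix $I+N(\alpha_{0l}-\alpha_{il})_{i,l\ge1}$.

\begin{lem}\label{lem8}
Let $\chi\ge0$ be a nonzero smooth function of $\alpha$ with compact support. There is
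a nonzero $\Xi\in C_c(G)$, $\Xi\ge0$, such that for all $\phi\in C^\infty(G)$,
\begin{equation}\label{eq:id}
\int\partial\big[\chi(\alpha)\phi(b(\alpha))\big]V_\alpha(b)\,d\alpha=\Xi(b)\phi(b).
\end{equation}
\end{lem}

\pf Put $v_{il}=(e_i(b-I))_l/N$, so that $v_{0l}=0$. Let $m_l$ be the minimum of $0$
and the numbers $\delta_0+v_{il}$, $i\ge1$. Then
\[\fl|\det b|V_\alpha(b)=\prod_l\Big(m_l-\max_i(\alpha_{il}+v_{il})\Big)_+^2
=\int_{\R^n}\prod_l2(m_l-x_l)_+\prod_{i,l}{\bf 1}[\alpha_{il}<x_l-v_{il}]\,dx .\]
For any test function $\chi_1$ of $\alpha$, it follows that
\[\int\partial\chi_1(\alpha)V_\alpha(b)\,d\alpha
=\frac1{|\det b|}\int_{\R^n}\prod_l2(m_l-x_l)_+\;\chi_1\big((x_l-v_{il})_{i,l}\big)\,dx .\]
At the point $\alpha_{il}=x_l-v_{il}$ we have $b(\alpha)=b$. If this point lies in the
support of $\chi_1$, then $x_l<0$ and $v_{il}>-\delta_0$, so $m_l=0$ and the weight
$\prod_l2(m_l-x_l)_+$ is positive. Take $\chi_1=\chi$ to define $\Xi$, and then
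$\chi_1(\alpha)=\chi(\alpha)\phi(b(\alpha))$.\eop

Let $\x_u\in X_N$ be the lattice $\Z^n$ with the basis of $\Z^n/N\Z^n$ given by the
rows of $u^{-1}$ modulo $N$. For a function $\phi$ on $G$ put
\[\phi^u(\x)=\sum_{b:\ \x_ub=\x}\phi(b).\]
For $y\in\Q^n$ with denominator prime to $N$, let $\x(y)$ be the lattice
$\Z^d\Pi_y=\Z^n+\Z y$ with $\beta=(e_1,\dots,e_n)$. For $w\in C^\infty(\R^n/\Z^n)$ define
\[\calk_Q(\phi,w)=\sum_yw(y)(\cala\phi^u)(Q^{1/n}\x(y)),\]
where $y$ runs over the points of $\Q^n/\Z^n$ with denominator prime to $N$.

By Lemma~\ref{lem7}, the other rational slopes contribute nothing to \eref{eq:Dsum} for
a box pattern, since the $e_iu$ do not generate $\Lambda/N\Lambda$ for them. Thus
\begin{equation}\label{eq:DK}
\fl QD(\Delta)=c\,\calk_Q(\phi_{\alpha,\psi},w),\qquad
\phi_{\alpha,\psi}(g)=\int_G\psi(h)|\det h|V_\alpha(gh^{-1})\,dh,
\end{equation}
where $w(y)=\sum_{a\in\Z^n}\tilde\rho(y+a)$. Such functions $w$ span
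$C^\infty(\R^n/\Z^n)$.

In the next two lemmas $N$, $p$, $u$ and $\ep$ are fixed,
$\kappa=(n-1)/2+\sigma+\ep$, and we assume \eref{eq:En} for all box patterns
$(\alpha,u)$ and all $\rho$, $\psi$. Norms in $C^k$ use derivatives in the matrix
entries, and $\|g\|$ is the Hilbert--Schmidt norm.

\begin{lem}\label{lem9}
For each compact set in $G$ there is $k$ such that
\begin{equation}\label{eq:unif}
\calk_Q(\phi,w)\ll Q^\kappa\|\phi\|_{C^k}\|w\|_{C^k}\qquad(Q\ge1)
\end{equation}
for all smooth $w$ and all smooth $\phi$ supported in this set.
\end{lem}

\pf Let $\psi$ range over the Fr\'echet space of smooth functions supported in a larger
compact set, which contains $b(\alpha)^{-1}\mbox{supp}\,\phi$ for all $\alpha$ and all
the $\phi$ considered. For fixed $Q$, the expression $\calk_Q(\phi_{\alpha,\psi},w)$ is a
finite sum and is continuous in $(\alpha,\psi,w)$. By \eref{eq:DK} and the hypothesis,
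the closed sets
\[\{(\alpha,\psi,w):|\calk_Q(\phi_{\alpha,\psi},w)|\le jQ^\kappa\mbox{ for all }Q\ge1\},
\qquad j=1,2,\dots,\]
cover the whole space. By Baire's theorem one of them has an interior point.
Bilinearity then gives an open set $O$ of matrices $\alpha$ and an integer $k'$ with
\[\calk_Q(\phi_{\alpha,\psi},w)\ll Q^\kappa\|\psi\|_{C^{k'}}\|w\|_{C^{k'}}\]
uniformly for $\alpha\in O$.

Take $\chi$ as in Lemma~\ref{lem8}, supported in $O$, and put
\[\psi_\alpha(h)=|\det h|^{-1}\partial\big[\chi(\alpha)\phi(b(\alpha)h)\big].\]
By \eref{eq:id},
\[\int\phi_{\alpha,\psi_\alpha}(g)\,d\alpha=\phi(g)\int_G\Xi(gh^{-1})\,dh=c\,\phi(g).\]
Integrating the bound over $\alpha$ gives \eref{eq:unif} with $k=k'+nd$.\eop

Cusp forms are not compactly supported, so we need to control the constant in
\eref{eq:unif}. Let $\calg=\{g\in G:1\le|\det g|\le2\}$.

\begin{lem}\label{lem10}
There are $k$ and $B$ such that, for $M\ge1$ and smooth $\phi$ supported in
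$\{g\in\calg:\|g\|\le M\}$,
\[\calk_Q(\phi,w)\ll M^BQ^\kappa\|\phi\|_{C^k}\|w\|_{C^k}\qquad(Q\ge1).\]
\end{lem}

\pf For $n=1$ the set $\calg$ is compact, so let $n\ge2$. Let $\Gamma$ be the principal
congruence subgroup of level $N$ in $\GL_n(\Z)$. For $\gamma\in\Gamma$ we have
$\x_u\gamma=\x_u$ and $\x(y)\gamma=\x(y\gamma)$. Hence
\begin{equation}\label{eq:inv}
\calk_Q(\phi,w)=\calk_Q\big(\phi(\gamma_1\,\cdot\,\gamma_2),w(\,\cdot\,\gamma_2)\big),
\qquad\gamma_1,\gamma_2\in\Gamma .
\end{equation}
We claim that every $g\in\calg$ can be written as $\gamma_1g_0\gamma_2$, where $g_0$
lies in a fixed compact set and $\|\gamma_i^{\pm1}\|$ is bounded by a fixed polynomial
in $\|g\|$.

Let $h$ be a uniformly random rotation followed by
$\mbox{diag}(T,\dots,T,T^{1-n})$, with $T\ge1$, and let $\eta>0$ be small. The
inequality $|vh|<\eta$ forces $|v|<\eta T^{n-1}$, and it has probability
$O((\eta/(T|v|))^{n-1})$. For $\Lambda=\Z^n$ or $\Lambda=\Z^ng$ we have
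\[\sum_{v\in\Lambda,\ 0<|v|<S}|v|^{1-n}\ll S+\|g\|^{B'}\]
with a fixed $B'$. Indeed, a ball of radius $r\ge n\|g\|$ contains $O(r^n)$ lattice
points, and $\lambda_1(\Lambda)\gg\|g\|^{1-n}$. So the probability that $\Z^nh$ or
$\Z^ngh$ has a nonzero vector shorter than $\eta$ is $O(\eta^n+T^{1-n}\|g\|^{B'})$.

This is less than one for a small fixed $\eta$ and $T$ equal to a large constant times
$\|g\|^{B'}$. By Mahler's criterion, and since $\Gamma$ has finite index, some such $h$
satisfies $h=\gamma h_0$ and $gh=\gamma'h_1$, with $\gamma,\gamma'\in\Gamma$ and
$h_0,h_1$ in a fixed compact set. Then $g=\gamma'h_1h_0^{-1}\gamma^{-1}$, which proves
the claim.

Now split $\phi$ by a partition of unity into polynomially many pieces of polynomially
small diameter, the polynomials being in $M$. By the claim and \eref{eq:inv}, each piece
can be moved into one fixed compact set. This multiplies the $C^k$ norms by at most a
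polynomial in $M$. Apply Lemma~\ref{lem9}.\eop

\noindent{\bf Theorem~\ref{thm2}$'$}~~{\it Let $1/2\le\sigma<1$. If $E_n(\sigma)$ holds,
then no cuspidal $L$ function of degree $n$ vanishes in $\RE z>\sigma$. It is enough to
assume \eref{eq:En} for box patterns and for one prime $p$ at each level. For
$\sigma<1/2$ the estimate $E_n(\sigma)$ is false.}

\medskip
\pf Let $\pi$ be cuspidal on $\GL_n$. After a twist by $|\det|^{i\tau}$, which shifts the
zeros vertically, we may assume that it occurs in $L^2(X_N^1)$ for some $N$. Let
$f\in\pi^{K_N}$ be a right translate of a cusp form under $G\times\GL_n(\widehat\Z)$, and
let $\eta\in C_c^\infty((1,2))$.

We first show that $\eta(|\Lambda|)f(\x)$ can be used as a test function. For a large
integer $B_1$ put
\[\fl\chi_0(b)=\frac{\|b\|^{-2B_1}}{\sum_{\gamma\in\GL_n(\Z)}\|\gamma b\|^{-2B_1}},
\qquad\phi_u(b)=\eta(|\det b|)f(\x_ub)\chi_0(b).\]
The values of $\chi_0$ on the bases of any lattice add up to one. Hence
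$\sum_u\phi_u^u(\x)=\eta(|\Lambda|)f(\x)$, where $u$ runs over $\GL_n(\Z/N)$.

Let $m(b)=\min_\gamma\|\gamma b\|$. The left-invariant derivatives of $\chi_0$ are
$O(\chi_0)$, and $\chi_0(b)\le(m(b)/\|b\|)^{2B_1}$. On $\calg$, those of $f(\x_ub)$ are
$O(m(b)^{-2B_1})$ by rapid decay. So the derivatives of $\phi_u$ of order at most $k$ in
the matrix entries are $O(\|b\|^{kn-2B_1})$. For $B_1$ large enough we can apply
Lemma~\ref{lem10} to dyadic pieces of $\phi_u$ and sum. With $w(y)=e(y_n)$ this gives
\[J(Q):=\sum_ye(y_n)\big(\cala[\eta(|\Lambda|)f]\big)(Q^{1/n}\x(y))=O(Q^\kappa).\]
Also $J(Q)=0$ for $Q<1$. Since $\ep$ is arbitrary,
$\tilde J(s)=\int_0^\infty J(Q)Q^{-s-1}dQ$ is holomorphic for $\RE z>\sigma$.

For large $\RE s$, fact (B) gives
\[\tilde J(s)=\tilde\eta(s)A(z)\sum_ye(y_n)f_s(\x(y)),\]
where $\tilde\eta(s)=\int\eta(v)v^{-s-1}dv$ and
\[A(z)=\prod_i(1-a_ip^{2-z})(1-a_ip^{-z})\prod_{i\ne j}\big((a_i-pa_j)p^{-z}\big).\]
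Multiplication by $L^N(z,\pi)$ replaces $f_s(\x(y))$ by the sum over all superlattices
$\Lambda$ of index prime to $N$. The sum of $e(y_n)$ over $y\in\Lambda/\Z^n$ is
$[\Lambda:\Z^n]$ if $\Lambda=\Lambda_1\oplus\Z e_n$ with $\Lambda_1\subset\R^{n-1}$, and
it is zero otherwise. Therefore
\begin{eqnarray}
L^N(z,\pi)\tilde J(s)=\tilde\eta(s)A(z)\theta(s,f),\label{eq:key}\\
\theta(s,f)=\sum_{\Lambda_1\supset\Z^{n-1}}[\Lambda_1:\Z^{n-1}]^{1-s}
f(\Lambda_1\oplus\Z e_n),\nonumber
\end{eqnarray}
with all indices prime to $N$. For $n=1$ the last sum has a single term. For $n\ge2$, a
lattice of index $q$ in this sum, rescaled to covolume one, has a dual vector of length
$q^{-1/n}$. So $f$ is $O(q^{-B})$ on it for every $B$, and the series converges absolutely
for all $s$. Thus \eref{eq:key} holds for $\RE z>\sigma$.

Suppose that $L(z_0,\pi)=0$, where $\RE z_0>\sigma$ and $1/2\le\RE z_0<1$. Let
$s_0=z_0+(n-1)/2$. The bounds $p^{-1/2}<|a_i|<p^{1/2}$ show that $A(z_0)\ne0$, and we can
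choose $\eta$ with $\tilde\eta(s_0)\ne0$. Hence $\theta(s_0,f)=0$ for all our $f$.

Translation by $G\times\GL_n(\widehat\Z)$ changes the decomposition
$\Z^{n-1}\oplus\Z e_n$ and the basis $\beta$ arbitrarily. So for a fixed nonzero cusp form
$f\in\pi^{K_N}$, every lattice $\Lambda_0\oplus\Z v$ with $\Lambda_0$ of rank $n-1$, and
every $\beta$,
\[\sum_{\Lambda_1\supset\Lambda_0}[\Lambda_1:\Lambda_0]^{1-s_0}
f(\Lambda_1\oplus\Z v,\beta)=0 .\]
M\"obius inversion in rank $n-1$ converges absolutely, by the same decay, and gives $f=0$.
This contradiction proves the first two assertions.

The argument did not require $\sigma\ge1/2$. For $\sigma<1/2$ it would exclude all zeros
with $\RE z\ge1/2$. This is absurd, because $L(z,\pi)$ has nontrivial zeros and they are
symmetric about the critical line.\eop

Theorems~\ref{thm2} and \ref{thm2}$'$ together give the main result.

\begin{thm}\label{thm3}
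For every $n_0\ge1$, the Riemann hypothesis holds for all cuspidal $L$ functions over $\Q$
of degree at most $n_0$ if and only if the escape estimate \eref{eq:main} holds on
$\R^{n+1}/\Z^{n+1}$ for all $n\le n_0$. In particular, the Grand Riemann hypothesis is
equivalent to the validity of \eref{eq:main} in all dimensions.
\end{thm}

On the three-torus the estimate reads $D(\Delta)=O(\Delta^{-\ep})$, against a trivial bound
$O(\Delta^{-4})$. Granting RH for Dirichlet $L$ functions, this single statement is
equivalent to RH for all holomorphic and Maass newforms.

\section{One $L$ function at a time}

To single out one representation $\pi$ we weight the shapes of the holes by a cusp form.
Then neither $\calr_d$ nor any averaging over the size of the holes is needed.

Let $n\ge2$, and choose $\rho$ so that $\sum_{a\in\Z^n}\tilde\rho(y+a)$ is constant. Fix
$\alpha$. Each $\x\in X_N^1$ has the form $(\Z^nh,uh)$, where $|\det h|=1$ and $u$ is
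invertible modulo $N$. Let $P_\infty(\x,\Delta)$ be $P_\infty(\Z^d,\Delta h^{-1})$ for the
box pattern $(\alpha,u)$. By Theorem~\ref{thm1} and Lemma~\ref{lem7},
\begin{equation}\label{eq:Px}
QP_\infty(\x,\Delta)=c\sum_{\Lambda'\supset\Lambda}
\mbox{gen}(\Lambda'/\Lambda)\,V_\alpha^I(Q^{1/n}(\Lambda',\beta)).
\end{equation}
Here the indices are prime to $N$, and gen counts the elements which generate the quotient.
In particular $P_\infty(\x,\Delta)$ depends only on $\x$ and $\Delta$.

\begin{thm}\label{thm4}
Let $\pi$ be a cuspidal representation of $\GL_n$ occurring in $L^2(X_N^1)$, and suppose it
is tempered at infinity and at the primes dividing $N$. Let $f\in\pi^{K_N}$ be a cusp form
which is not identically zero on the connected component of $\x_I$. For all $\alpha$ outside
a meagre set, RH for $L(z,\pi)$ is equivalent to
\begin{equation}\label{eq:one}
\int_{X_N^1}P_\infty(\x,\Delta)\overline{f(\x)}\,d\x=O(\Delta^{n-n^2/2-\ep})
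\quad\mbox{for every }\ep>0 .
\end{equation}
\end{thm}

\pf The sum of gen over the subgroups of a finite abelian group is the order of the group.
So by (B) the operator in \eref{eq:Px} acts on $f_s$ as $L^N(z-1,\pi)/L^N(z,\pi)$. The
orthogonal projection onto $\pi$ commutes with Hecke operators. Multiply the left side of
\eref{eq:one} by $Q$. The Mellin transform of the product is then
\begin{equation}\label{eq:ratio}
\fl c\,\frac{L^N(z-1,\pi)}{L^N(z,\pi)}W_\alpha(s),\qquad
W_\alpha(s)=\int_GV_\alpha(b)\overline{f(\x_Ib)}|\det b|^{-s}\,db .
\end{equation}

The function $W_\alpha$ is entire. We claim that it is $O(|\tau|^{-n-1})$ on vertical strips,
where $\tau=\mathrm{Im}\,s$. Write the squared volume in $V_\alpha$ as an integral over
segments $[x,x+\xi]$, and fix $\xi$. Substitute $e_i(b-I)=N(x-v_i)$. Then $x,v_1,\dots,v_n$
range over the product of the boxes $R_i\cap(R_i-\xi)$, $0\le i\le n$. The amplitude is smooth
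and the phase is $-\tau\log\det b$. The derivatives of $\log\det b$ in the $n+1$ variables
$v_{11},\dots,v_{nn},x_1$ are $-N(b^{-1})_{ii}$ and $N\sum_i(b^{-1})_{1i}$. They are bounded
away from zero because $b$ is close to $I$.

Integrate by parts $n+1$ times in the first of these variables. The remainder is
$O(|\tau|^{-n-1})$. Each boundary term is $O(|\tau|^{-1})$ times an integral of the same type
in the other variables. Repeating this proves the claim, uniformly in $\xi$.

Assume RH for $\pi$, and let $0<\ep<1/2$. On vertical strips in $\RE z\ge1/2+\ep$, the
functional equation and the Phragm\'en--Lindel\"of principle give
$L^N(z-1,\pi)\ll|\tau|^{n(1-\ep)}$. The proof of Lemma~\ref{lem6}, followed by Hadamard's three
circles theorem, gives $1/L^N(z,\pi)\ll|\tau|^{\ep/2}$ there. So \eref{eq:ratio} is
$O(|\tau|^{-1-\ep})$, and Mellin inversion along $\RE z=1/2+\ep$ gives \eref{eq:one}.

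Conversely, \eref{eq:one} makes \eref{eq:ratio} holomorphic for $\RE z>1/2$. Let $z_0$ be a zero
with $1/2<\RE z_0<1$, and let $s_0=z_0+(n-1)/2$. The completed $L$ function does not vanish at
$z_0-1$. Tempered local factors have no poles with real part in $(-1/2,0)$. Hence
$L^N(z_0-1,\pi)\ne0$, and so $W_\alpha(s_0)=0$.

The set of $\alpha$ with $W_\alpha(s_0)=0$ is closed. If it had an interior point,
Lemma~\ref{lem8} would show that $f(\x_Ib)$ vanishes on an open set of matrices near $I$. This is
impossible, because $f$ is real analytic. There are only countably many zeros $z_0$, and the
union of these sets is the meagre set in the statement.\eop

The hypotheses hold for the representation attached to any holomorphic newform of weight at least
two and level $N$. By modularity \cite{BCDT}, Theorem~\ref{thm4} with $n=2$ therefore applies to
every elliptic curve over $\Q$. RH for the $L$ function of the curve is equivalent to the bound
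$O(\Delta^{-\ep})$ in \eref{eq:one}, for three holes in a flat three-torus.

\section{Concluding remarks}

Our results are equivalences, and they do not prove RH for any $L$ function. They answer the
question of \cite{BD2} for all $L$ functions which are automorphic over $\Q$. These include the
Dedekind zeta functions of solvable Galois fields \cite{AC}. Langlands' conjectures predict that
they include those of all number fields, but we have no unconditional escape criterion for an
arbitrary field.

Two features of the setting are used in the proofs. The directions are bounded away from the plane
of the holes, so that a surviving orbit crosses this plane many times. The average over distortions
in \eref{eq:D} supplies the decay needed to sum over the whole spectrum. Theorem~\ref{thm4} shows
that sharp windows give enough decay for a single cusp form. We do not know whether \eref{eq:main}
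should hold for a single sharp pattern, without any averaging.

\end{document}
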